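\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[The Lorenz equations and the extended geometric model]
{A direct analytical proof relating the Lorenz equations to the extended geometric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pinsky says that for some parameter the Lorenz equations have a heteroclinic trefoil and can be deformed to the extended geometric model, through flows having a cross section with two symbols. We give a simpler proof. When $\beta=1$, two classical polynomials satisfy linear differential equations driven by $x^2$. Along an explicit curve of parameters they determine the whole phase portrait, and the Lorenz flow turns out to be already topologically equivalent to the model.
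\end{abstract}

\maketitle

\section{Introduction}

The Lorenz equations \cite{Lo}
\begin{equation}\label{eq:lorenz}
\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\beta z
\end{equation}
are the best known example of a chaotic flow. Much of their theory was developed for a substitute, the geometric model of \cite{ABS,GW}. At the classical parameters the two were related by Tucker \cite{Tu}, with the help of a computer.

Ghys \cite{Gh} identified the knots of the geometric model with those of the modular geodesic flow, whose phase space is the complement of a trefoil. Bonatti and Pinsky \cite{BP} accounted for the trefoil by constructing a flow $X_1$ on $S^3$, the \emph{extended geometric model}. It has a horseshoe and four singular points: a source, a saddle and two sinks. These four points, the two separatrices of the saddle, and one orbit from the source to each sink form a trefoil knot \cite[Theorem 2.1]{BP}.

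For $\rho>1$ the Lorenz flow, extended continuously to $S^3=\R^3\cup\{\infty\}$, also has four singular points: infinity, the origin and the two wing centers $p^\pm$. A trefoil passing through them in the same way is called a \emph{heteroclinic trefoil}. Our purpose is to give a simpler proof of the main theorem of Pinsky \cite{Pi}, which we state with explicit parameters.

\begin{theorem}\label{thm:main}
Let $\e>0$ be sufficiently small, and let
\begin{equation}\label{eq:par}
\beta=1,\qquad \sigma=1+\tfrac54\e,\qquad \rho=\frac1{\sigma\e^2}.
\end{equation}
Then the Lorenz flow has a heteroclinic trefoil, and it is joined to $X_1$ by a continuous one parameter family of flows on $S^3$. Each flow of the family has a cross section, met by every forward orbit that does not tend to a singular point. On its maximal invariant set, the return map is conjugate to the full shift on two symbols.
\end{theorem}

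We deduce this from a stronger statement. Two flows are \emph{topologically equivalent} if a homeomorphism carries the oriented orbits of one to those of the other.

\begin{theorem}\label{thm:equiv}
At these parameters the Lorenz flow on $S^3$ is topologically equivalent to $X_1$.
\end{theorem}

The sphere carrying $X_1$ is obtained by gluing, and its two orientations give mirror images of the model. As is implicit in \cite{Pi}, we use the one with the handedness of the Lorenz equations, so that the equivalence preserves orientation.

\begin{corollary}\label{cor:knots}
At these parameters the periodic orbits of the Lorenz flow are, up to an isotopy of $S^3$, exactly those of $X_1$.
\end{corollary}

The proof in \cite{Pi} finds its parameter through Chen's theorems on homoclinic orbits and hyperbolic sets \cite{Ch2,Ch3}. It then deforms the return map using Thurston--Nielsen theory and the Bestvina--Handel algorithm, and recognizes the result by the uniqueness theorem of B\'eguin and Bonatti \cite{BB}. We need none of these results. In Section~\ref{sec:section} we compute the return map directly, using one standard local estimate. In Section~\ref{sec:equiv} we extend a conjugacy of return maps to an equivalence of flows by plane topology. The trefoil and the deformation are then immediate.

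Several ingredients come from earlier work. The integrable limit $\rho\to\infty$ is studied in \cite{Ro,Sp}, and an asymptotic return map near its separatrix in \cite{Po}. The curve \eqref{eq:par} lies in Chen's regime $\sigma=(2\beta+1)/3+O(\rho^{-1/2})$. The polynomials $U$ and $F$ below come from the known integrals of \eqref{eq:lorenz} at special parameters, see \cite{Ku}. Completing a neighborhood of a horseshoe by flow boxes over discs is the idea behind the models of \cite{BB}. The phase portrait we obtain is the ``preturbulence'' of Kaplan and Yorke \cite{KY}; a recent computer assisted proof of symbolic dynamics in that regime is in \cite{MSW}.

\section{The existence of a cross section}\label{sec:section}

In this section we first show that all the nontrivial dynamics lies near a figure eight curve, and then compute the return map along that curve. Throughout, the parameters are \eqref{eq:par}, $\e$ is small, and $o(1)$ refers to $\e\to0$.

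Replacing $(x,y,z,t)$ by $(x/\e,\rho y,\rho z,\e t)$ turns \eqref{eq:lorenz} into
\begin{equation}\label{eq:scaled}
\dot x=y-\sigma\e x,\qquad \dot y=x-xz-\e y,\qquad \dot z=xy-\e z.
\end{equation}
The origin is a hyperbolic saddle with one unstable direction. The wing centers are exchanged by the symmetry $\pi(x,y,z)=(-x,-y,z)$, and
\[
p^+=(x_0,\ \sigma\e x_0,\ 1-\sigma\e^2),\qquad \sigma x_0^2=1-\sigma\e^2,
\]
tends to $(1,0,1)$ as $\e\to0$. Everything rests on the two polynomials
\[
U=z-\tfrac12x^2,\qquad F=y^2+z^2-x^2,
\]
which satisfy
\begin{equation}\label{eq:UF}
\dot U=-\e U+(\sigma-\tfrac12)\e x^2,\qquad \dot F=-2\e F+\tfrac52\e^2x^2.
\end{equation}

\begin{lemma}\label{lem:C}
The flow is complete and its forward orbits are bounded. The set
\[
C=\{0\le F\le5\e U\}
\]
is forward invariant and contains every orbit that is bounded in both directions. On $C$ we have $|x|\le2$, $|y|\le1$ and $0\le U\le z\le2$.
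\end{lemma}

\begin{proof}
The derivative of $x^2+y^2+(z-2)^2$ is $-2\e(\sigma x^2+y^2+z^2-2z)$, which gives the first claim. Put $D=5\e U-F$. By \eqref{eq:UF}, $\dot F\ge-2\e F$ and $\dot D\ge-\e D+\e F$. Integrating from time $0$, or from $-\infty$, gives the second claim. Finally, on $C$ we have $x^2\le2z$ and $y^2+(z-1)^2=1+F-2U\le1$.
\end{proof}

\begin{lemma}\label{lem:basin}
The wing centers are hyperbolic sinks. An orbit starting in $C\cap\{U\ge8\e\}$ remains in $\{U>6\e,\ x\ne0\}$ and tends to a wing center.
\end{lemma}

\begin{proof}
We start near $p^+$. Let a tilde denote the deviation of a quantity from its value at $p^+$. Then $\tilde x=2(\tilde z-\tilde U)/(x+x_0)$ and
\[
\dot y=-x\tilde z-\e\tilde y+\sigma\e^2\tilde x,\qquad
\dot z=x\tilde y-\e\tilde z+\sigma\e x_0\tilde x,\qquad
\dot U=-\e\tilde U+(2\sigma-1)\e(\tilde z-\tilde U).
\]
Let $L=\tilde y^2+\tilde z^2+\tilde U^2+\e\tilde y\tilde z$. Then $\dot L/\e$ is a quadratic form in $(\tilde y,\tilde z,\tilde U)$ with coefficients continuous in $(x,\e)$, and at $(x,\e)=(1,0)$ it equals $-\tilde y^2-\tilde z^2-4\tilde U^2$. So $p^+$ is a hyperbolic sink, and there is an open ball $B$ about $(1,0,1)$, independent of $\e$, whose orbits tend to $p^+$ within $\{U>\frac14,\ x>0\}$.

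Now consider $C\cap\{U\ge6\e\}$. There $F\le\frac56U^2\le\frac56z^2$, and so $x^2\ge y^2+z^2/6>\e^2$. By symmetry we may assume $x>0$. The ratios $v=y/x$ and $q=z/x$ satisfy $|v|<1$, $q>0$ and $v^2+q^2=1+F/x^2$, and
\[
\dot v=1-z-v^2+(\sigma-1)\e v=q^2-z-F/x^2+O(\e^2).
\]
Hence the function $G=U+\frac\e2(y+v)$ satisfies $|G-U|<\e$ and
\[
\frac2\e\,\dot G=(x-q)^2+x(1+x)(1-q)-\frac F{x^2}+O(\e x).
\]
We claim that this is positive outside $B$. For $x\le\frac1{30}$ we use $F/x^2\le\frac56q^2$, and get the lower bound
\[
\tfrac16q^2-4xq+x+O(\e x)\ \ge\ x-24x^2+O(\e x)\ >\ 0.
\]
For $x\ge\frac1{30}$ we have $F/x^2=O(\e)$, so $(v,q)$ is $O(\e)$-close to the unit circle. On that circle the first two terms are nonnegative, and they vanish together only for $x=q=1$, that is, at the center of $B$. The claim follows by compactness.

An orbit starting with $U\ge8\e$ has $G>7\e$. Until it reaches $B$ the function $G$ increases, which keeps $U>6\e$. By compactness $\dot G$ is bounded away from zero during this time, so the orbit does reach $B$.
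\end{proof}

\subsection{The return map}
The rest of $C$ is close to the curve $\Gamma=\{U=F=0\}$. For $\e=0$ this is a figure eight, made of the origin and two homoclinic orbits with $x=\pm2\operatorname{sech}t$. Let $\Sigma^\pm$ be small discs about $(\pm2,0,2)\in\Gamma$ in the plane $y=0$, and let $\Sigma$ be their union. They are transverse to the flow, and $(U,F)$ are coordinates on each. The letters $i,j$ will denote signs.

Near the origin we use the standard normal form and estimate known as Deng's lemma \cite{De} (see also \cite{Sc}), applied to \eqref{eq:scaled} together with $\dot\e=0$. Here it reads as follows. There are local coordinates $(a,b,c)$, of any prescribed finite smoothness jointly with $\e$, in which
\[
\dot a=A_1a,\qquad \dot b=-A_2b,\qquad \dot c=-\e c+A_3ab.
\]
They equal $(0,0,z)$ on the $z$ axis, and for $\e=0$ they agree with $(x+y,x-y,z)$ to first order. On a small box $|a|,|b|,|c|\le\delta$, independent of $\e$, the functions $A_1,A_2$ are close to $1$ and $A_3$ is bounded. An orbit entering the box with $|c|\le\delta/2$ tends to the origin if $a=0$, and otherwise leaves through $|a|=\delta$. For $|c_0|\le\delta/2$ and large $T$ there is a unique orbit segment in the box with $b(0)=i\delta$, $c(0)=c_0$, $a(T)=j\delta$, and
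\begin{equation}\label{eq:deng}
a(0),\quad b(T),\quad c(T)-e^{-\e T}c_0\quad\text{are }O(e^{-3T/4}),
\end{equation}
together with their first derivatives in $c_0$ and $T$, uniformly in $\e$.

On $\Sigma$ put $u=U/\e$ and $f=F/\e^2$. We only consider points for which $(u,f)$ lies in a fixed large disc. We write $\approx$ between functions whose difference tends to $0$ in $C^1$ as $\e\to0$.

\begin{lemma}\label{lem:coord}
For a point of $\Sigma^i$, let $(a^+,i\delta,c^+)$ be the point where its orbit next enters the box, and $(i\delta,b^-,c^-)$ the point where it last left it. There are constants $\kappa^\pm>0$ such that, with $s=i\kappa^+a^+/\e^2$ and $w=i\kappa^-b^-/\e^2$,
\[
c^\pm/\e\approx u\pm2,\qquad s\approx(u+2)^2-f-10,\qquad w\approx(u-2)^2-f+10.
\]
\end{lemma}

\begin{proof}
The passage from $\Sigma^i$ to the box takes bounded time, so the coordinates $(U,F)$ of the starting point are $C^3$ functions of $(a^+,c^+,\e)$. We find their leading Taylor coefficients.

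Take $a^+=0$ and $c^+=\e h$ with $h$ fixed, and follow the orbit for time $\e^{-1/2}$. It ends at height $\e(h+o(1))$, exponentially close to the $z$ axis, where $U=z$ and $F=z^2$. On the way $x$ decays exponentially, uniformly in $\e$, so $\int x^2\,dt\to\int_0^\infty4\operatorname{sech}^2t\,dt=4$. Integrating \eqref{eq:UF} shows that at the starting point $u\to h-2$ and $f\to h^2-10$.

For $\e=0$ the function $U^2-F=x^2-y^2-x^2z+\frac14x^4$ is a first integral vanishing on the $z$ axis, and hence on $\{ab=0\}$. Its quadratic part is $ab$, so in the box it is $ab$ times a positive function. Thus $\partial F/\partial a^+=-i\kappa^+$ at $(0,0,0)$, with $\kappa^+>0$.

Substituting $c^+=\e h$ and $a^+=i\e^2s/\kappa^+$ in Taylor's formula now gives
\[
(u,f)\approx(h-2,\ h^2-10-s)
\]
on bounded sets of $(h,s)$. The same argument in backward time, with $c^-=\e h$, gives $(u,f)\approx(h+2,\ h^2+10-w)$. Inverting these two maps proves the lemma.
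\end{proof}

In particular $s-w\approx8u-20$, and $(s,w)$ are coordinates. Our cross section is
\[
Q=Q^+\cup Q^-,\qquad Q^i=\{|s|\le1,\ |w|\le1\}\subset\Sigma^i.
\]
On $Q$ we have $|u-\frac52|\le\frac14+o(1)$ and $|f-(u-2)^2-10|\le1+o(1)$. Hence $0<f<5u$ there, and $Q\subset C$. A point of $\Sigma^i$ with $s=0$ flows straight to the origin. Any other point returns to $\Sigma^j$, where $j$ is the sign of $is$. We mark the coordinates of the return by a prime, and write $T$ for the time spent in the box.

\begin{proposition}\label{pro:section}
\begin{enumerate}
\item If a point of $\Sigma\cap C$ has $u\le8$ and $s\neq0$, then either its first return to $\Sigma$ lies in $Q$, or it tends to a wing center and never returns to $Q$.
\item The separatrices of the origin miss $Q$. The one leaving into $x>0$ tends to $p^-$, and the other to $p^+$.
\item Every forward orbit in $C$ tends to a singular point or meets $Q$ infinitely often.
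\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the box $x=O(|a|+|b|)$, so $\int x^2\,dt$ over one return is bounded. By \eqref{eq:UF}, $(u',f')$ is bounded as well, and Lemma~\ref{lem:coord} applies at both ends. Since $a^+=O(\e^2)$ we have $T\ge\frac32\log(1/\e)$, so the error in \eqref{eq:deng} is $o(\e)$ and
\begin{equation}\label{eq:u}
u'=2+e^{-\e T}(u+2)+o(1).
\end{equation}
Moreover, on $\Sigma\cap C$ we have $0\le f\le5u$, and hence
\begin{equation}\label{eq:s}
s\ge(u+2)(u-3)+o(1).
\end{equation}

Suppose first that $|s|\ge1$. Then $T=O(\log(1/\e))$, so $u'=u+4+o(1)$, and $s'>1$ by \eqref{eq:s}. Repeating this, we reach $u\ge8$ within three returns, all on the same disc, and Lemma~\ref{lem:basin} applies. Thus the orbit tends to the wing center on the side of its first return. It never returns to $Q$, where $u<3$.

For general $s$, this and Lemma~\ref{lem:basin} leave only the case $u'\le8$, $|s'|\le1$. Then \eqref{eq:s} gives $u'<3.3$, and \eqref{eq:u} gives $e^{-\e T}<0.7$. So $T>1/(3\e)$, and $w'=o(1)$ by \eqref{eq:deng}. The return therefore lies in $Q$.

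(2) The separatrices lie in $C$, and near the origin they are given by $b=c=0$. So the positive one first meets $\Sigma^+$ with $w=0$, $u=2+o(1)$ and $s=-4+o(1)$. It returns to $\Sigma^-$, and the case $|s|\ge1$ above applies. The other separatrix is symmetric.

(3) By Lemma~\ref{lem:basin} we may assume that $U<8\e$ along the orbit, which then stays close to $\Gamma$. It either tends to the origin, or leaves the box after every visit and so meets $\Sigma$ infinitely often. Now apply (1).
\end{proof}

We use the terminology of \cite[Chapter III]{Mo}. In a rectangle with coordinates $(s,w)$, a \emph{vertical curve} is the graph of a $\frac12$-Lipschitz function $s(w)$ over the full height, and a \emph{vertical strip} is the region between two disjoint vertical curves. Horizontal curves and strips are defined likewise. A map satisfies the \emph{cone conditions} if its derivative preserves the cone $|dw|\le\frac12|ds|$ and uniformly expands $|ds|$ on it, and its inverse does the same with $s$ and $w$ exchanged.

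\begin{proposition}\label{pro:horseshoe}
Give $Q^i$ the coordinates $(is,iw)$. The points of $Q^i$ whose first return to $Q$ lies in $Q^j$ form a vertical strip $V^{ij}$, on which $0<j\cdot is<1$. Its image is a horizontal strip of $Q^j$, on which $0<i\cdot jw'<1$. The return map satisfies the cone conditions, and takes the left, right, top and bottom edges of $V^{ij}$ to the corresponding edges of its image.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:section}(1), a first return to $Q$ passes through the box once. Parametrize the passages from $\Sigma^i$ to $\Sigma^j$ by $h=c_0/\e$ and $k=e^{-\e T}h$. Those from $Q^i$ to $Q^j$ have $(h,k)\in[4,5]\times[\frac15,1]$. On this rectangle $T\ge1/\e$, so the errors in \eqref{eq:deng} are smaller than any power of $\e$. By Lemma~\ref{lem:coord}, as functions of $(h,k)$,
\[
s\approx0,\qquad w\approx36-8h,\qquad s'\approx8k-4,\qquad w'\approx0.
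\]
We may therefore parametrize the passages from $Q^i$ to $Q^j$ by $(w,s')\in[-1,1]^2$, and $s,w'$ are $C^1$-small functions of these parameters. As the return map is a diffeomorphism onto its image, this gives the two strips, and the inequality $|ds|+|dw'|\le o(1)(|dw|+|ds'|)$ gives the cone conditions. The signs of $is$ and $jw'$ are those of $a$ and $b$ in the box, namely $j$ and $i$.

Between $\{s=0\}$ and $V^{ij}$ we have $|s'|>1$, since a return with $|s'|\le1$ lies in $Q$. As $s\to0$ we have $T\to\infty$, and $s'$ approaches $-4+o(1)$. So the inner edge of $V^{ij}$ goes to $s'=-1$, which means that left and right are preserved. The symmetry $\pi$ preserves $(u,f)$, the flow and the orientation of $\R^3$. Hence our two charts are oriented alike relative to the flow, the return map has positive Jacobian, and it preserves top and bottom as well.
\end{proof}

\section{The equivalence with the geometric model}\label{sec:equiv}

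In this section we prove Theorems~\ref{thm:equiv} and~\ref{thm:main}. We list three properties shared by the Lorenz flow and $X_1$, and show that they determine a flow. Call a complete smooth flow on $\R^3$ a \emph{model flow} if the following hold.
\begin{enumerate}
\item[(M1)] Its singular points are two hyperbolic sinks and a hyperbolic saddle. The closure of the unstable manifold of the saddle is an arc $I$ joining the sinks.
\item[(M2)] There are two disjoint transverse squares $Q^\pm$, missing $I$, with continuous coordinates $(\xi,\zeta)\in[-5,5]^2$. A point of $Q^i$ returns to $Q=Q^+\cup Q^-$ exactly when $|\xi-2j|\le1$ for some sign $j$. The return time is continuous, and the first return is
\begin{equation}\label{eq:affine}
\big(5(\xi-2j),\ 2i+\zeta/5\big)\in Q^j.
\end{equation}
\item[(M3)] Every forward orbit meets $Q$ or tends to a singular point. A point of $Q$ that does not return tends to the saddle exactly when $\xi=0$.
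\end{enumerate}

Given (M1), join two small balls about the sinks by a thin tube along $I$. This is the usual handle construction (cf.\ \cite{Sm}). It gives a ball $N$, entered transversally by the flow along $S=\partial N$, whose maximal invariant set is $I$. The stable manifold of the saddle meets $S$ in a circle $\gamma$, and the two sides of $\gamma$ flow to the two sinks. There is a Lyapunov function $\ell\colon N\to[0,2]$, strictly decreasing on nonconstant orbits, equal to $2$ on $S$, to $1$ at the saddle and to $0$ at the sinks.

The coordinates in (M2) come from a version of the classical straightening of a horseshoe.

\begin{lemma}\label{lem:straight}
Take one or two rectangles. In each, let two vertical strips be separated by a vertical curve $\eta$ and miss the vertical sides, and let two disjoint horizontal strips miss the horizontal sides. Suppose that a diffeomorphism $P$ satisfying the cone conditions maps the vertical strips onto the horizontal ones, preserving left, right, top and bottom. Then each rectangle has continuous coordinates $(\xi,\zeta)\in[-5,5]^2$ in which $\eta=\{\xi=0\}$, the strips are $|\xi\pm2|\le1$ and $|\zeta\pm2|\le1$, in their original order, and $P$ is affine on each strip with linear part $\operatorname{diag}(5,\frac15)$.
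\end{lemma}

\begin{proof}
Give $\xi$ the values $-5,-3,-1,0,1,3,5$ on the seven vertical curves formed by the sides, the edges of the strips and $\eta$. Outside the vertical strips interpolate linearly on horizontal segments. On the left and right strips require $\xi=-2+\frac15\,\xi\circ P$ and $\xi=2+\frac15\,\xi\circ P$ respectively. The contraction principle gives a unique continuous solution.

By the cone conditions, the preimage in a strip of a vertical curve is a vertical curve, and the widths of iterated preimages of strips tend to zero. A level set of $\xi$ is either an iterated preimage of one of the interpolated curves, or a nested intersection of such strips. In both cases it is a vertical curve. Define $\zeta$ in the same way using $P^{-1}$. A vertical and a horizontal curve meet exactly once, so $(\xi,\zeta)$ is a homeomorphism, and the defining equations give the form of $P$.
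\end{proof}

\begin{proposition}\label{pro:both}
The Lorenz flow at the parameters \eqref{eq:par}, and $X_1$ with its source removed, are model flows.
\end{proposition}

\begin{proof}
For the Lorenz flow, (M1), (M2) and the second half of (M3) follow from Lemma~\ref{lem:basin}, Propositions~\ref{pro:section} and~\ref{pro:horseshoe}, and Lemma~\ref{lem:straight} with $\eta=\{s=0\}$. By \eqref{eq:affine}, an orbit meeting $Q$ three times meets its interior. So by Proposition~\ref{pro:section}(3), the points whose forward orbit meets the interior of $Q$ or of $N$ form an open neighborhood of $C$. Every forward orbit accumulates on $C$ by Lemma~\ref{lem:C}, and (M3) follows.

For $X_1$ we use its construction in \cite[Section 2]{BP}. It satisfies (M1), and its only recurrence besides the singular points is the suspension of a fake horseshoe on a rectangle $R$. Once $R$ is slightly enlarged, so that the two corner orbits lie in its interior, this is the case of one rectangle in Lemma~\ref{lem:straight}. The middle line $\eta$ flows to the saddle, and the other points that do not return to $R$ flow to the sinks. In the coordinates of the lemma, reversing $\zeta$ if necessary, the return map is $(\xi,\zeta)\mapsto(5(\xi-2j),\,2j+\zeta/5)$ on $|\xi-2j|\le1$. Let $Q^i$ be the strip $|\zeta-2i|\le1$, with $5(\zeta-2i)$ as its second coordinate. Then (M2) and (M3) hold.
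\end{proof}

\begin{proposition}\label{pro:unique}
Any two model flows are topologically equivalent.
\end{proposition}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the two flows; primes now refer to the second one. We build the equivalence $\Phi$ in three steps.

Step 1: the orbits through $Q$. Slowing each flow down in a thin flow box over its squares, we may assume that all return times equal one constant. Identify $Q$ with $Q'$ by their coordinates. Then $\Phi(\varphi_t(p))=\varphi'_t(p)$, for $p\in Q$ and $t\in\R$, defines a bijection between the unions of the orbits through $Q$ and through $Q'$. It is a homeomorphism between the open sets $\mathcal O$ and $\mathcal O'$ swept out by the interiors of the squares.

Step 2: the other orbits outside $I$. The flow identifies $S\times\R$ with an open set, and by (M3) this set and $\mathcal O$ cover $\R^3\setminus I$. Let $E\subset S$ be the set of points whose orbit meets $Q$. It is the image along the flow of the six closed gaps
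\[
E^i_-=\{\xi\le-3\},\qquad E^i_0=\{|\xi|\le1\},\qquad E^i_+=\{\xi\ge3\}\qquad\text{in }Q^i.
\]
The only identifications are those given by \eqref{eq:affine}, which glues the eight edges $\xi=\pm1,\pm3$ to disjoint arcs of the sides $\xi=\pm5$. So $E$ is a compact surface with boundary. On $E\times\R$ we have
\begin{equation}\label{eq:Phi}
\Phi(p,t)=(g(p),\ t+\tau(p)),
\end{equation}
where $g\colon E\to E'$ is a homeomorphism and $\tau$ is continuous.

For either sign $i$, consecutive gaps in the list $E^-_-,\ E^+_-,\ E^i_0,\ E^-_+,\ E^+_+$ are glued together. Thus $E$ is connected, and its complement in the sphere $S$ consists of one disc for each boundary circle. By (M3), $\gamma$ meets $E$ in the two arcs $\{\xi=0\}\subset E^\pm_0$. The list shows that neither arc alone separates $E$, so each joins two different boundary circles. The two remaining arcs of $\gamma$ therefore lie in two different discs, and each joins the only two points of $\gamma$ on the boundary of its disc. The same holds in $S'$. By the Schoenflies theorem, $g$ extends to a homeomorphism $(S,\gamma)\to(S',\gamma')$. Extend $\tau$ continuously to $S$. Then \eqref{eq:Phi} extends $\Phi$ to an equivalence $\R^3\setminus I\to\R^3\setminus I'$.

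Step 3: the ball $N$. Fix $t_0>\max|\tau|$. For $-t_0\le t\le0$, replace $t+\tau(p)$ in \eqref{eq:Phi} by $t-t\,\tau(p)/t_0$. Now $\Phi$ takes the exterior of $N$ to the exterior of $N'$, and equals $g$ on $S$. Inside $N$, redefine $\Phi$ so that it takes the orbit of $p\in S$ to that of $g(p)$ and satisfies $\ell'\circ\Phi=\ell$. Define it on $I$ by the same equation, matching the two halves of $I$ as $g$ matches the two sides of $\gamma$.

A point of $N\setminus I$ is near a point of $I$ of level $\ell_0$ exactly when three things hold: its level is near $\ell_0$; if $\ell_0>0$, its orbit crosses $S$ near $\gamma$; and if $\ell_0<1$, it crosses on the corresponding side of $\gamma$. These conditions are preserved by $\Phi$. So $\Phi\colon N\to N'$ is a continuous bijection, and hence a homeomorphism.
\end{proof}

Theorem~\ref{thm:equiv} follows from Propositions~\ref{pro:both} and~\ref{pro:unique}, since a homeomorphism of $\R^3$ extends to $S^3$.

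\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:knots}]
Let $\varphi$ be the Lorenz flow, $\psi$ the flow $X_1$, and $\Phi$ the equivalence. The preimage under $\Phi$ of the trefoil of $X_1$ is a heteroclinic trefoil for $\varphi$.

Every orientation preserving homeomorphism of $S^3$ is isotopic to the identity \cite{Fi}. Let $\Phi_r$, $0\le r\le1$, be an isotopy from the identity to $\Phi$. This already proves the corollary. The flows $\Phi_r\varphi_t\Phi_r^{-1}$ join $\varphi$ to a flow $\hat\varphi$ with the same oriented orbits as $\psi$.

It remains to adjust the time. Away from the singular points, $\hat\varphi_t(p)=\psi_{\theta(p,t)}(p)$ for a continuous cocycle $\theta$, increasing in $t$. Let $\chi^r$ be the flow that travels from $p$ to $\hat\varphi_t(p)$ in time $(1-r)t+r\theta(p,t)$. Then $\chi^0=\hat\varphi$ and $\chi^1=\psi$. The point $\chi^r_t(p)$ lies on the orbit between $\hat\varphi_t(p)$ and $\psi_t(p)$, so this family is continuous at the singular points too.

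Concatenate the two families. Take $\Phi_r(Q)$ as the cross section along the first, and $\Phi(Q)$ along the second. By (M3) it meets every forward orbit that does not tend to a singular point, and its return map is always \eqref{eq:affine}. For each sequence of signs $(i_n)_{n\in\mathbb Z}$, exactly one point has its $n$th return in $Q^{i_n}$ for all $n$, namely the point of $Q^{i_0}$ with
\[
\xi=2\sum_{n\ge1}5^{1-n}i_n,\qquad \zeta=2\sum_{n\ge1}5^{1-n}i_{-n}.
\]
This is the conjugacy with the full shift.
\end{proof}

\begin{remark}
To have a single rectangle as the cross section, divided in two by the stable manifold of the origin, use $\Phi^{-1}(R)$ in place of $Q$. The deformation in \cite{Pi} ends at a flow identified with $X_1$ up to topological equivalence; in that sense, by Theorem~\ref{thm:equiv}, the constant family already suffices here. Beyond its main theorem, \cite{Pi} also treats other trefoil parameters, such as T-points, about which we make no claim.
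\end{remark}

\end{document}
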